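# Thresholding energies for arbitrary anisotropies, any number of phases, and a substrate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiesa and Švadlenka proved Γ-convergence of thresholding energies for one anisotropic particle on a substrate. They left open the general multiphase problem, in which each interface has its own anisotropy. We allow any number of phases, a Lipschitz substrate, and a different space-dependent kernel of arbitrary sign for each interface. We add to all kernels a fixed multiple of one explicit radial kernel with zero surface tension. The resulting energies Γ-converge to the relaxation of the sharp-interface energy. Consequently, every lower semicontinuous interfacial energy with positive, even, sufficiently smooth surface tensions is a Γ-limit of thresholding energies. This includes anisotropies whose Wulff shape is not a zonoid. The proof rests on a linear rigidity estimate for half-spaces.

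## 1. Setting and results

Let $d\ge2$, $N\ge2$ and $\mathbb T=\mathbb R^d/\mathbb Z^d$, and write $\mathcal H=\mathcal H^{d-1}$. Let $\Omega\subset\mathbb T$ be open with Lipschitz boundary, and let $S=\mathbb T\setminus\overline\Omega$ be the substrate. The case $\Omega=\mathbb T$ is allowed. We give
$$\mathcal A=\Big\{u\in L^1(\mathbb T;[0,1]^{N+1}):\ \sum_{i=0}^Nu_i=1,\quad u_0=1_S\Big\}$$
the $L^1$ topology. We call $u$ a *partition* if its components take values in $\{0,1\}$. Let $\mathcal A_{BV}$ be the set of $BV$ partitions in $\mathcal A$. For these, $\Sigma_{ij}=\partial^*\{u_i=1\}\cap\partial^*\{u_j=1\}$ is an interface, with normal $\nu$.

A kernel $K:\mathbb T\times\mathbb R^d\to\mathbb R$ is *admissible* if it is continuous in $x$, measurable and even in $z$, and $\int(1+|z|)\sup_x|K(x,z)|\,dz<\infty$. Admissible kernels $K_{ij}$, $0\le i<j\le N$, define the thresholding energy and the surface tensions
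$$E_\varepsilon(u)=\frac1\varepsilon\sum_{i<j}\int_{\mathbb T}\int_{\mathbb R^d}K_{ij}(x,z)\,u_j(x)\,u_i(x+\varepsilon z)\,dz\,dx,\qquad \psi_{ij}(x,\xi)=\frac12\int K_{ij}(x,z)|z\cdot\xi|\,dz .$$
Here $\varepsilon^2$ is the time step. Each $\psi_{ij}$ is continuous, and is even, one-homogeneous and Lipschitz in $\xi$. The sharp-interface energy is
$$F(u)=\sum_{i<j}\int_{\Sigma_{ij}}\psi_{ij}(x,\nu)\,d\mathcal H\quad\text{on }\mathcal A_{BV},\qquad F=+\infty\text{ elsewhere}.$$
Let $\overline F$ be its lower semicontinuous envelope on $\mathcal A$.

### Previous results

- Esedoğlu and Otto [EO] proved $E_\varepsilon\xrightarrow{\Gamma}F$ for $K_{ij}=\sigma_{ij}K(z)$, with $K\ge0$ and constants $\sigma_{ij}$ satisfying the triangle inequality. Their argument uses that inequality for the kernels, pointwise in $z$.
- Chiesa and Švadlenka [CS, Theorem 4.1] treated $N=2$ with a $C^2$ substrate, $C^1$ coefficients, and $\psi_{12}=\gamma_{PV}(x)\gamma(\nu)$, where $\gamma$ comes from a nonnegative kernel. With $c_\gamma\le\gamma\le C_\gamma$ on the sphere, they require the substrate tensions to satisfy
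$$C_\gamma\gamma_{PV}<\gamma_{SP}+\gamma_{SV},\qquad|\gamma_{SP}-\gamma_{SV}|<c_\gamma\gamma_{PV}.\tag{1}$$
- Nonnegative kernels produce only Wulff shapes that are zonoids (Elsey and Esedoğlu [EE]; see also [EJZ]). For $d=3$ this excludes every shape close to an octahedron. Esedoğlu and Jacobs [EJ] proved Γ-convergence for sign-changing kernels that can be rearranged into nonnegative ones with the same tension. Those tensions are subject to the same restriction.
- Salvador and Esedoğlu [SE] gave sufficient conditions for sums of two Gaussians. They also showed that $E_\varepsilon\xrightarrow{\Gamma}F$ can **fail** for distinct positive radial kernels, even when $F$ is lower semicontinuous.
- Alicandro, Fusco and Leone [AFL] treat general nonnegative kernels comparable to a radial one. They prove subsequential Γ-convergence to an interfacial energy whose density is in general implicit. One fractional kernel with constant weights violating the triangle inequality is treated in [GM, DVV].

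### New results

Fix a nonincreasing $g:[0,\infty)\to(0,\infty)$ such that $G(z)=g(|z|)$ satisfies $\int(1+|z|)G<\infty$. Put
$$L(z)=2G(z)-2^{-d}G(z/2).$$
Then $\int L(z)|z\cdot\xi|\,dz=0$, so adding a multiple of $L$ to a kernel does not change its surface tension. Let $E^M_\varepsilon$ be the energy with kernels $K_{ij}+ML$.

**Theorem 1.** *Let the $K_{ij}$ be admissible and assume*
$$\psi_{ij}(x,\nu)>0\quad\text{for }1\le i<j\le N,\ x\in\overline\Omega,\ |\nu|=1,\tag{P}$$
$$|K_{ij}(x,z)|\le\kappa(z):=C_K(1+|z|)^{-d-3}\,g\big(132(1+|z|)\big).\tag{D}$$
*There is $M_0=M_0(d,N,\Omega,g,C_K)$ such that for every $M\ge M_0$, as $\varepsilon\to0$:*

1. *every sequence with $\sup E^M_\varepsilon(u^\varepsilon)<\infty$ has a subsequence converging to an element of $\mathcal A_{BV}$;*
2. *$E^M_\varepsilon$ Γ-converges to $\overline F$.*

*In particular, $E^M_\varepsilon\xrightarrow{\Gamma}F$ if and only if $F$ is lower semicontinuous.*

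The choice $g(r)=(1+r)^{-d-2}$ covers all kernels with $|K_{ij}|\le C(1+|z|)^{-2d-5}$. The choice $g(r)=e^{-r}$ covers all bounded kernels with compact support or Gaussian decay. No sign condition on the kernels, convexity or triangle inequality is assumed. By [SE], one cannot take $M=0$ in general.

For the next theorem, recall that the *mobility* of a kernel is defined by $1/\mu_{ij}=\int_{\nu^\perp}K_{ij}\,d\mathcal H$ [EE, SE]. A *thresholding step* replaces $u$ by a minimizer over $\mathcal A$ of the linearization of $E_\varepsilon$ at $u$ [EO].

**Theorem 2.** *Let $\psi_{ij}$ be prescribed tensions satisfying (P), such that $x\mapsto\psi_{ij}(x,\cdot)$ is continuous into the even functions of class $C^{d+3}(\mathbb S^{d-1})$. There are admissible kernels, independent of $\varepsilon$ and with exactly these tensions, whose energies satisfy both conclusions of Theorem 1. In addition, either one of the following can be arranged.*

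*(a) If $\psi_{ij}\in C^\infty(\mathbb T\times\mathbb S^{d-1})$ for $i\ge1$, then all mobilities equal $1$ and $E_\varepsilon$ is concave on $\mathcal A$ for small $\varepsilon$. Thus no thresholding step increases the energy.*

*(b) The mobilities for $i\ge1$ are any prescribed functions of the form $1/\mu_{ij}(\nu)=\int_{\mathbb S^{d-1}\cap\nu^\perp}a_{ij}\,d\mathcal H^{d-2}$, with $a_{ij}$ positive, even and continuous. This includes all positive constants and, for $d=2$, all positive even continuous functions.*

Every Γ-limit is lower semicontinuous. So, within this regularity class, Theorem 2 reaches every $F$ that is a Γ-limit at all. In the setting of [CS] it gives the following.

**Corollary 3.** *Let $N=2$. Let $\psi_{12}(x,\xi)$ be as in Theorem 2 and convex in $\xi$. Let $\gamma_{SP},\gamma_{SV}\in C(\partial\Omega)$ be substrate tensions with*
$$|\gamma_{SP}-\gamma_{SV}|\le\psi_{12}(x,\nu_\Omega)\quad\mathcal H\text{-a.e. on }\partial\Omega.\tag{2}$$
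*Then $F$ is the Γ-limit of thresholding energies with these tensions.*

This removes the product structure and the zonoid restriction, and replaces (1) by (2). To my knowledge, the non-zonoid case is new even for two phases without a substrate.

Finally, we find the exact range of validity of the unmodified energy of [CS].

**Theorem 4.** *Let $N=2$ and $K_{ij}=\gamma_{ij}(x)K(z)$, where $K\ge0$ is admissible, $\int K>0$, $\gamma_{ij}\in C(\mathbb T)$ and $\gamma_{12}>0$. Then $E_\varepsilon\xrightarrow{\Gamma}F$ if and only if $|\gamma_{01}-\gamma_{02}|\le\gamma_{12}$ on $\partial\Omega$.*

For the coefficients of [CS] this condition is (2), so Theorem 4 contains their main theorem.

As in [CS], we do not prove convergence of the discrete evolutions. Our constant $M_0$ is not explicit.

**Method and credit.** The energy of $L$ is nonnegative by the subadditivity used in [EO, EJ]. It measures non-monotonicity along lines, a notion studied in [CKN, NY]. We show that it controls a weighted distance from half-spaces *linearly* (§3). It therefore controls the difference between $E_\varepsilon$ and a local energy of the mollified phases (§4). That local energy has the form used in multiphase-field models [GNS]. We return to partitions by the exponential-clock rounding of [BNS], used as a coarea formula in the spirit of [LLS] (§5).

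## 2. Preliminaries

Write $\delta_zf(x)=f(x+z)-f(x)$ and $t_-=\max(-t,0)$. For $a,b,c\in[0,1]$ let
$$n(a,b,c)=a(1-b)c+(1-a)b(1-c)=b+ac-ab-bc\ \ge0 .$$
We have $E^M_\varepsilon=E_\varepsilon+MR_\varepsilon$, where
$$\begin{aligned}R_\varepsilon(u)&=\frac1{2\varepsilon}\sum_{i=0}^N\iint L(z)\,u_i(x)\big(1-u_i(x+\varepsilon z)\big)\,dz\,dx\\&=\frac1{2\varepsilon}\sum_{i=0}^N\iint G(z)\,n\big(u_i(x-\varepsilon z),u_i(x),u_i(x+\varepsilon z)\big)\,dz\,dx\ \ge0 .\end{aligned}\tag{3}$$
The second equality follows from the quadratic expression for $n$ and translation invariance.

Set
$$\omega_\varepsilon(z)=\max_{i<j}\sup\{|K_{ij}(x,z)-K_{ij}(y,z)|:|x-y|\le\varepsilon(1+|z|)\}.$$
By dominated convergence, $\int|z|\omega_\varepsilon\,dz\to0$.

Let $u$ be a partition and $E^{ij}_\varepsilon$ the $(i,j)$ term of $E_\varepsilon$. Checking cases gives
$$u_j(x)u_i(x+z)+u_i(x)u_j(x+z)=\tfrac12\big(|\delta_zu_i|+|\delta_zu_j|-|\delta_z(u_i+u_j)|\big)(x).$$
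The substitution $(x,z)\mapsto(x+\varepsilon z,-z)$ in $E^{ij}_\varepsilon$ exchanges $u_i$ and $u_j$ and changes the kernel by at most $\omega_\varepsilon$. Hence
$$\Big|E^{ij}_\varepsilon(u)-\frac1{4\varepsilon}\iint K_{ij}\big(|\delta_{\varepsilon z}u_i|+|\delta_{\varepsilon z}u_j|-|\delta_{\varepsilon z}(u_i+u_j)|\big)\Big|\le\int\omega_\varepsilon(z)\frac{\|\delta_{\varepsilon z}u_i\|_1}\varepsilon\,dz.\tag{4}$$

**Lemma 5.** *For any admissible kernels and any $u\in\mathcal A_{BV}$, we have $E_\varepsilon(u)\to F(u)$.*

*Proof.* For $\chi\in BV(\mathbb T)$, the quotients $\varepsilon^{-1}\delta_{\varepsilon z}\chi$ converge to $z\cdot D\chi$ as distributions. Their $L^1$ norms are at most $|z\cdot D\chi|(\mathbb T)$. Therefore $\varepsilon^{-1}|\delta_{\varepsilon z}\chi|\rightharpoonup|z\cdot D\chi|$ as measures. The structure theorem for $BV$ partitions [AFP, Theorem 4.17] gives
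$$|z\cdot Du_i|+|z\cdot Du_j|-|z\cdot D(u_i+u_j)|=2|z\cdot\nu|\,\mathcal H|_{\Sigma_{ij}}.$$
Now use (4) and dominated convergence in $z$. ∎

## 3. Rigidity of half-spaces

For a convex set $U\subset\mathbb R^d$ and a measurable $f:U\to[0,1]$ put
$$\mathcal N(f;U)=\int_U\int_Un\Big(f(x),f\big(\tfrac{x+y}2\big),f(y)\Big)\,dx\,dy .$$
Then $\mathcal N(1-f;U)=\mathcal N(f;U)$, and
$$|\mathcal N(f;U)-\mathcal N(\tilde f;U)|\le C|U|\,\|f-\tilde f\|_{L^1(U)}.\tag{5}$$

**Lemma 6.** *Let $U$ be an open ball.*

*(a) If $\mathcal N(f_k;U)\to0$, then a subsequence of $f_k$ converges in $L^1(U)$ to $1_H$ for a half-space $H$, which may contain or miss $U$.*

*(b) Let $Y\subset A$ be measurable. If $B_1(m)\subset U$ and $|A\cap B_1(m)|\le|B_1|/4$ for all $m\in Y$, then $|Y|\le C\mathcal N(1_A;U)$.*

*Proof.* (a) Let $f$ be a weak-\* limit, extended by zero outside $U$. The functional $\mathcal N$ consists of a linear term and quadratic terms with bounded integral kernels. It is therefore weak-\* sequentially continuous, and $\mathcal N(f;U)=0$. In particular,
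$$\int_U(1-f(m))\,(f*f)(2m)\,dm=0.$$
So $f=1$ a.e. on the open set $W=\{m:(f*f)(2m)>0\}$.

The set $W$ contains the midpoint of any two, possibly equal, density points of $\{f>0\}$. Conversely, each point of $W$ is such a density point. Hence $f=1_W$ a.e., and $W$ is open and midpoint convex, so it is convex. The same argument applies to $1-f$. Separating the two disjoint convex sets gives $f=1_H$ in $U$. Weak-\* convergence of $[0,1]$-valued functions to a characteristic function implies $L^1$ convergence.

(b) For each $m\in Y$, at least half of the $z\in B_1$ satisfy both $m+z\notin A$ and $m-z\notin A$. For these triples $n=1$. ∎

**Proposition 7 (linear rigidity).** *For every measurable $A\subset\mathbb R^d$ and $r>0$ there is a half-space $H$ with*
$$\int_{(A\triangle H)\cap B_r}\operatorname{dist}(x,\partial H)\,dx\le C(d)\,r^{1-d}\,\mathcal N(1_A;B_{11r}).$$

*Proof.* By scaling take $r=1$, and put $\mathcal N_0=\mathcal N(1_A;B_{11})$. We may assume that $\mathcal N_0$ is below a small dimensional constant, since otherwise any $H$ with $0\in\partial H$ works.

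*Step 1: reduction to a slab.* By Lemma 6(a) there is a half-space $H_0$ with $|(A\triangle H_0)\cap B_{11}|\le|B_1|/4$. Let
$$D_0=\{x\in(A\triangle H_0)\cap B_{10}:\operatorname{dist}(x,\partial H_0)\ge1\}.$$
Lemma 6(b), applied to $A$ and to its complement, gives $|D_0|\le C\mathcal N_0$.

If $\operatorname{dist}(0,\partial H_0)\ge2$, then $(A\triangle H_0)\cap B_1\subset D_0$. In this case we conclude by choosing $H$ with $\partial H$ tangent to $B_1$ and $H\cap B_1=H_0\cap B_1$.

Otherwise rotate so that $H_0=\{x_d>c\}$ with $|c|<2$, and put
$$A'=(A\cap\{|x_d|\le3\})\cup\{x_d>3\}.$$
Then $A'=A$ in $B_1$ and $(A\triangle A')\cap B_{10}\subset D_0$. Let $B'$ be the unit ball of $\mathbb R^{d-1}$. Any triple $x,\frac{x+y}2,y$ on which $n\ne0$ for $1_{A'}$ lies in $\{|x_d|\le9\}$. Since $B'\times[-9,9]\subset B_{10}$, (5) gives
$$\mathcal N(1_{A'};B'\times\mathbb R)\le C\mathcal N_0.\tag{6}$$

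*Step 2: an exact identity.* Let $\vartheta=1_{(0,\infty)}$. For $x'\in B'$, the function $f_{x'}=1_{A'}(x',\cdot)-\vartheta$ is supported in $[-3,3]$. Define
$$h(x')=-\int f_{x'}\,dt,\qquad e(x')=-\int tf_{x'}\,dt-\tfrac12h(x')^2 .$$
For every $a\in\mathbb R$,
$$\int|t-a|\,\big|1_{A'}(x',t)-1_{t>a}\big|\,dt=\int(a-t)\big(1_{A'}(x',t)-1_{t>a}\big)\,dt=e(x')+\tfrac12\big(a-h(x')\big)^2.\tag{7}$$
In particular $e\ge0$.

Let the indices $1,2,3$ refer to the points $x',\frac{x'+y'}2,y'$. Evaluate the corresponding functions at $s,\frac{s+t}2,t$ respectively. Since $n(\vartheta_1,\vartheta_2,\vartheta_3)=0$, the value of $n$ at $(\vartheta_k+f_k)_{k=1}^3$ is
$$f_1(\vartheta_3-\vartheta_2)+f_2(1-\vartheta_1-\vartheta_3)+f_3(\vartheta_1-\vartheta_2)+f_1f_3-f_1f_2-f_2f_3 .$$
Its integral over $(s,t)\in\mathbb R^2$ equals
$$\begin{aligned}&-\int tf_1-4\int tf_2-\int tf_3+h_1h_3-2h_1h_2-2h_2h_3\\&\qquad=e_1+4e_2+e_3+\tfrac12(h_1-2h_2+h_3)^2 .\end{aligned}$$
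Integrating over $x',y'$ and using (6), we obtain
$$\int_{B'}e+J(h)\le C\mathcal N_0,\qquad J(h):=\int_{B'}\int_{B'}\Big(h(x')-2h\big(\tfrac{x'+y'}2\big)+h(y')\Big)^2.\tag{8}$$

*Step 3: there is an affine function $a$ with $\|h-a\|^2_{L^2(B')}\le CJ(h)$.* If no such constant existed, there would be unit vectors $h_k\in L^2(B')$, orthogonal to the affine functions, with $J(h_k)\to0$. A weak limit $h_\infty$ has $J(h_\infty)=0$. Its mollifications satisfy Jensen's midpoint equation, so $h_\infty$ is affine and hence zero.

Now expand the square in $J(h_k)$. The cross terms have bounded integral kernels, so they tend to zero. The square terms sum to at least $2|B'|$. This is a contradiction.

Finally take $H=\{x_d>a(x')\}$. Since $\operatorname{dist}(x,\partial H)\le|x_d-a(x')|$, the claim follows from (7) and (8). ∎

For a partition $u$ write
$$\mathcal N(u;U)=\sum_{i=0}^N\mathcal N(u_i;U),\qquad\mathcal T(u;U)=\min_{k<l}\int_U(1-u_k-u_l).$$
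Thus $\mathcal T$ is the volume outside the two largest phases.

**Lemma 8.** *For every partition $u$ and all $i\ne j$,*
$$\mathcal T(u;B_r)\le Cr^{-d}\mathcal N(u;B_{2r}),\qquad\mathcal N(u_i+u_j;B_r)\le C\mathcal N(u;B_{2r}).$$

*Proof.* By scaling take $r=1$. A partition of a ball into half-spaces has at most two nonempty parts. Indeed, consider a point of the ball on the boundary of one part. The densities there sum to one, so exactly one other part has density $1/2$. By disjointness it is the complementary half-space.

By Lemma 6(a), if $\mathcal N(u;B_2)$ is small enough, all but two phases therefore have volume at most $|B_1|/4$ in $B_2$. Lemma 6(b) then gives the first inequality. If $\mathcal N(u;B_2)$ is not small, that inequality is trivial.

In $L^1(B_1)$, the function $u_i+u_j$ is within $\mathcal T(u;B_1)$ of one of $0,1,u_i,u_j$. The second inequality follows from (5). ∎

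## 4. Comparison with a local energy

Fix an even mollifier $\rho=\varphi^2$, with $\varphi\in C_c^\infty(B_1)$ positive on $\overline B_{1/2}$. Then $|\nabla\rho|\le C\sqrt\rho$. Write $\rho_\varepsilon=\varepsilon^{-d}\rho(\cdot/\varepsilon)$. For a characteristic function $\chi$ define
$$\Delta^\chi_\varepsilon(x,z)=\frac1\varepsilon\big(\rho_\varepsilon*|\delta_{\varepsilon z}\chi|\big)(x)-\int_0^1\big|z\cdot\nabla(\rho_\varepsilon*\chi)(x+t\varepsilon z)\big|\,dt .$$

**Lemma 9.** *For $r\ge1$,*
$$\int_{B_r}\int_{B_r}|\Delta_1^\chi|\,dx\,dz\le Cr^{d+2}\mathcal N(\chi;B_{33r}).$$

*Proof.* Write $\chi=1_A$ and $v=\rho*\chi$. Take $H$ from Proposition 7 in $B_{3r}$. Let $\ell$ be the signed distance to $\partial H$, positive in $H$, and let $\nu=\nabla\ell$. With $D=(A\triangle H)\cap B_{3r}$ we have
$$\beta:=\int_D|\ell|\le Cr^{1-d}\mathcal N(\chi;B_{33r}).$$

Let $s=\operatorname{sign}(z\cdot\nu)$. Both $\rho*\delta_z\chi$ and $\int_0^1z\cdot\nabla v(\cdot+tz)\,dt$ equal $\delta_zv$. Using $|a|=sa+2(sa)_-$, we get for a.e. $z$
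$$\Delta_1^\chi=2\rho*(s\,\delta_z\chi)_--2\int_0^1\big(s\,z\cdot\nabla v(\cdot+tz)\big)_-\,dt .$$
It therefore suffices to bound
$$I_1=\int_{B_{2r}}\int_{B_r}(s\,\delta_z\chi(y))_-\,dz\,dy,\qquad I_2=\int_{B_{2r}}\int_{B_r}(s\,z\cdot\nabla v(y))_-\,dz\,dy .$$

The integral $I_1$ counts pairs of points in $B_{3r}$ that $\ell$ and $\chi$ order oppositely. In such a pair, the point $x$ with the larger value of $|\ell|$ lies in $D$. The other point lies in the slab $\{|\ell|\le|\ell(x)|\}$. Hence $I_1\le Cr^{d-1}\beta$.

For $I_2$, fix $y\in B_{2r}$ and write $\nabla v(y)=\lambda\nu+\zeta$, where
$$\lambda=\int_{\partial H}\rho(y-x')\,d\mathcal H(x')\ge0,\qquad|\zeta|\le\int_D|\nabla\rho(y-x)|\,dx .$$
If $x'$ is the projection of $x$ onto $\partial H$, then
$$|\nabla\rho(y-x)|\le C\sqrt{\rho(y-x')}+C|\ell(x)|.$$
The length $m(x')$ of $D\cap(x'+\mathbb R\nu)$ satisfies $\int_{\partial H}m^2\le4\beta$. By Cauchy–Schwarz,
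$$|\zeta|\le C\big(\sqrt{\lambda\beta}+\beta\big).$$
Moreover $(s\,z\cdot\nabla v(y))_-\le(r|\zeta|-\lambda|z\cdot\nu|)_+$. The integral of this over $z\in B_r$ is at most
$$Cr^{d+1}\min\big(|\zeta|,|\zeta|^2/\lambda\big)\le Cr^{d+1}\beta .$$
Here we used the first entry of the minimum if $\lambda\le\beta$, and the second otherwise. Thus $I_2\le Cr^{2d+1}\beta$, and the lemma follows. ∎

For the rest of §§4–5 assume (P) and (D). For a partition $u\in\mathcal A$ put
$$\tau(x)=\varepsilon^{-d}\,\mathcal T(u;B_{2\varepsilon}(x)).$$

**Lemma 10.** *If $u\in\mathcal A$ is a partition and $\chi=u_i$ or $\chi=u_i+u_j$ with $i\neq j$, then*
$$\frac1\varepsilon\int_{\mathbb T}\tau\,dx+\int_{\mathbb T}\int_{\mathbb R^d}\kappa(z)\,|\Delta^\chi_\varepsilon(x,z)|\,dz\,dx\le CR_\varepsilon(u).$$

*Proof.* Extend $u$ periodically. By (3), Fubini's theorem and the monotonicity of $g$,
$$\int_{\mathbb T}\mathcal N(u;B_{r\varepsilon}(x))\,dx\le C\,\frac{r^d\varepsilon^{2d+1}}{g(r)}\,R_\varepsilon(u)\qquad(r>0).$$
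With $r=4$ and Lemma 8, this bounds the first term.

Rescaling Lemma 9 and using Lemma 8 gives, for $r\ge1$,
$$\int_{B_{r\varepsilon}(x_0)}\int_{B_r}|\Delta^\chi_\varepsilon|\,dz\,dx\le Cr^{d+2}\varepsilon^{-d-1}\mathcal N(u;B_{66r\varepsilon}(x_0)).$$
Integrating over $x_0\in\mathbb T$, we find
$$\int_{\mathbb T}\int_{B_r}|\Delta^\chi_\varepsilon|\,dz\,dx\le C\,\frac{r^{d+2}}{g(66r)}\,R_\varepsilon(u).$$
On the shell $r/2\le1+|z|<r$ we have $\kappa\le Cr^{-d-3}g(66r)$. Sum over $r=2,4,8,\dots$. ∎

For $u\in\mathcal A$ let $v_i=\rho_\varepsilon*u_i$, and let $\sigma=\mathcal H|_{\partial\Omega}$. Since $\Omega$ is Lipschitz, for small $\varepsilon$ we have
$$1-v_0\ge c\ \text{ on }\overline\Omega,\qquad v_0\ge c\ \text{ on }\mathbb T\setminus\Omega,\qquad\rho_\varepsilon*\sigma\le C/\varepsilon,\tag{9}$$
with $c>0$. The functions $p_i=v_i/(1-v_0)$, $1\le i\le N$, are thus smooth and nonnegative near $\overline\Omega$, and they sum to one. On $\Omega$ set
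$$q_{ij}=p_j\nabla p_i-p_i\nabla p_j=\frac{v_j\nabla v_i-v_i\nabla v_j}{(1-v_0)^2},$$
and set $q_{ij}=0$ outside $\Omega$. Define
$$\Phi_\varepsilon(u)=\sum_{1\le i<j}\int_\Omega\psi_{ij}(x,q_{ij})\,dx+\sum_{j\ge1}\int_{\partial\Omega}\psi_{0j}(x,\nu_\Omega)\,p_j\,d\mathcal H,\qquad Q_\varepsilon(u)=\sum_{1\le i<j}\|q_{ij}\|_1 .$$

**Proposition 11.** *There are a constant $C_0=C_0(d,N,\Omega,g,C_K)$ and numbers $\eta_\varepsilon\to0$ such that, for small $\varepsilon$ and all $u\in\mathcal A$,*
$$|E_\varepsilon(u)-\Phi_\varepsilon(u)|\le C_0R_\varepsilon(u)+\eta_\varepsilon\big(1+Q_\varepsilon(u)\big),\tag{10}$$
$$\int_\Omega\Big(1-\sum_{i\ge1}u_ip_i\Big)dx\le C_0\,\varepsilon\big(1+Q_\varepsilon(u)+R_\varepsilon(u)\big).\tag{11}$$

*Proof.* Partitions are weak-\* dense in $\mathcal A$. For fixed $\varepsilon$, all the quantities above are weak-\* sequentially continuous, because the kernels are integrable and the $v_i$ converge in $C^1$. So we may assume that $u$ is a partition.

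Write $R=R_\varepsilon(u)$, $Q=Q_\varepsilon(u)$ and $P=\sum_{i=0}^N\|\nabla v_i\|_1$. We write $X\approx Y$ if
$$|X-Y|\le CR+o(1)(1+P),$$
where $C$ has the dependence stated for $C_0$, and $o(1)$ does not depend on $u$.

*Step 1: from differences to gradients.* Let $\chi$ be as in Lemma 10. By the definition of $\Delta^\chi_\varepsilon$,
$$\varepsilon^{-1}\|\delta_{\varepsilon z}\chi\|_1\le\|\Delta^\chi_\varepsilon(\cdot,z)\|_1+|z|P.\tag{12}$$
Since $\omega_\varepsilon\le2\kappa$, Lemma 10 gives $\int\omega_\varepsilon\,\varepsilon^{-1}\|\delta_{\varepsilon z}\chi\|_1\,dz\approx0$. Consequently
$$\begin{aligned}\frac1\varepsilon\iint K_{ij}|\delta_{\varepsilon z}\chi|&\approx\frac1\varepsilon\iint K_{ij}\;\rho_\varepsilon*|\delta_{\varepsilon z}\chi|\\&\approx\iint K_{ij}\int_0^1|z\cdot\nabla(\rho_\varepsilon*\chi)(x+t\varepsilon z)|\,dt\\&\approx2\int\psi_{ij}\big(x,\nabla(\rho_\varepsilon*\chi)\big)\,dx.\end{aligned}$$
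The middle step is Lemma 10. The other two steps move the first argument of $K_{ij}$ by at most $\varepsilon(1+|z|)$. By (4), $E^{ij}_\varepsilon(u)\approx\int_{\mathbb T}\Psi_{ij}$, where
$$\Psi_{ij}=\tfrac12\big[\psi_{ij}(x,\nabla v_i)+\psi_{ij}(x,\nabla v_j)-\psi_{ij}(x,\nabla v_i+\nabla v_j)\big].$$

*Step 2: only two phases matter near each point.* For each $x$ let $k<l$ be the first pair attaining the minimum in $\tau(x)$. Put $\theta_{ij}(x)=1$ if $(i,j)=(k,l)$, and $\theta_{ij}(x)=0$ otherwise. We always have $|\nabla v_m|\le C/\varepsilon$, and
$$v_m+\varepsilon|\nabla v_m|\le C\tau(x)\quad\text{on }B_\varepsilon(x),\text{ for }m\notin\{k,l\}.\tag{13}$$
We claim that, at $x$,
$$\Psi_{ij}=\theta_{ij}\,\psi_{ij}(x,\nabla v_i)+O(\tau/\varepsilon)\qquad(0\le i<j),\tag{14}$$
$$q_{ij}=\theta_{ij}\nabla v_i+O(\tau/\varepsilon)\qquad(1\le i<j),\tag{15}$$
$$p_j(y)=\theta_{0j}(x)+O(\tau(x))\qquad(y\in\partial\Omega\cap B_\varepsilon(x)).\tag{16}$$

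If $\theta_{ij}=0$, then (13) applies to $i$ or to $j$. This gives (14), because $\psi_{ij}$ is Lipschitz, and (15), by (9).

If $\theta_{ij}=1$, then $v_i+v_j=1+O(\tau)$ and $\nabla v_j=-\nabla v_i+O(\tau/\varepsilon)$. This gives (14), because $\psi_{ij}$ is even. If also $i\ge1$, then $v_0=O(\tau)$, which gives (15) for $x\in\Omega$. For $x\notin\Omega$, (9) then bounds $\tau(x)$ from below, and (15) is trivial.

Similarly, if $k\ne0$ and $y$ is as in (16), then $c\le v_0(y)\le C\tau(x)$, and (16) is trivial. If $k=0$, then $p_m(y)=O(\tau(x))$ for every $m\ne l$, which gives (16).

At each point, $\sum_i|\nabla v_i|\le2|\nabla v_k|+C\tau/\varepsilon$. Use (15) where $k\ge1$, the bound $\|\nabla v_0\|_1\le\mathcal H(\partial\Omega)$, and Lemma 10. This gives
$$P\le C(1+Q+R).\tag{17}$$
By (14), (15) and Lemma 10, we also have $\int\Psi_{ij}\approx\int_\Omega\psi_{ij}(x,q_{ij})$ for $i\ge1$.

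*Step 3: the substrate.* Let $\sigma_j=\psi_{0j}(\cdot,\nu_\Omega)\sigma$. Since $\nabla v_0=\rho_\varepsilon*(\nu_\Omega\sigma)$, we have
$$\|\psi_{0j}(\cdot,\nabla v_0)-\rho_\varepsilon*\sigma_j\|_1\to0 .$$
Indeed, for any continuous vector field $\xi$, both functions are within $C\|\nu_\Omega-\xi\|_{L^1(\sigma)}+o(1)$ of $\psi_{0j}(\cdot,\xi)\,(\rho_\varepsilon*\sigma)$ in $L^1$. Such fields are dense in $L^1(\sigma)$. Note that this limit does not involve $u$. Hence
$$\int\Psi_{0j}\approx\int\theta_{0j}\,\psi_{0j}(x,\nabla v_0)\approx\int\theta_{0j}\,(\rho_\varepsilon*\sigma_j)\approx\int p_j\,d\sigma_j .$$
By (16), (9) and Lemma 10, the last error is at most $C\int\tau\,(\rho_\varepsilon*\sigma)\le CR$.

We have shown $E_\varepsilon(u)\approx\Phi_\varepsilon(u)$. Together with (17), this is (10).

Finally, $p_i\ge v_i$. So the left side of (11) is at most
$$\sum_{i\ge1}\int u_i(1-v_i)\le\sum_{i\ge1}\int\rho(z)\|\delta_{\varepsilon z}u_i\|_1\,dz .$$
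Since $\rho\le C\kappa$, (11) follows from (12), Lemma 10 and (17). ∎

## 5. Rounding, and the proof of Theorem 1

**Lemma 12.** *For small $\varepsilon$, every $u\in\mathcal A$ and every $\Lambda\ge0$, there is $w\in\mathcal A_{BV}$ with*
$$F(w)+\Lambda\sum_i\|w_i-u_i\|_1\le\Phi_\varepsilon(u)+2\Lambda\int_\Omega\Big(1-\sum_{i\ge1}u_ip_i\Big).$$

*Proof.* Let $X_1,\dots,X_N$ be independent exponential random variables of mean one. In a neighbourhood of $\overline\Omega$ define
$$W_i=\Big\{\frac{p_i}{X_i}>\frac{p_k}{X_k}\ \ \forall k\ne i\Big\},\qquad\Gamma_{ij}=\Big\{\frac{p_i}{X_i}=\frac{p_j}{X_j}\ge\frac{p_k}{X_k}\ \ \forall k\Big\}.$$
The sets $W_i$ are open, and
$$\mathbb P(x\in W_i)=\int_0^\infty p_i\,e^{-t\sum_kp_k}\,dt=p_i(x).$$
Put $w_0=1_S$ and $w_i=1_{W_i\cap\Omega}$. Then
$$\mathbb E\sum_i\|w_i-u_i\|_1=2\int_\Omega\Big(1-\sum_{i\ge1}u_ip_i\Big).$$

Fix $1\le i<j$. Let $b=p_i+p_j$, and let $f=p_i/b$ on the open set $\{b>0\}$, which contains $\Gamma_{ij}$. Then $b^2\nabla f=q_{ij}$ in $\Omega$.

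The variables $t=X_i/(X_i+X_j)$ and $s=X_i+X_j$ are independent. The first is uniform on $(0,1)$, and the second has density $se^{-s}$. A point $x$ lies in $\Gamma_{ij}$ exactly when $f(x)=t$ and $X_k\ge s\,p_k(x)/b(x)$ for all $k\ne i,j$. The latter event is independent of $t$ and has probability
$$\int_0^\infty se^{-s}e^{-s(1-b)/b}\,ds=b^2 .$$
The coarea formula now gives, for every Borel function $\phi\ge0$,
$$\mathbb E\int_{\Gamma_{ij}\cap\Omega}\phi\,d\mathcal H=\int_0^1\int_{\{f=t\}\cap\Omega}\phi\,b^2\,d\mathcal H\,dt=\int_\Omega\phi\,|q_{ij}|\,dx.\tag{18}$$

Taking $\phi=1$ shows that almost surely $w$ is a partition whose phases have boundaries of finite $\mathcal H$-measure. Hence $w\in\mathcal A_{BV}$ [AFP, Proposition 3.62]. By Sard's theorem, $\Gamma_{ij}\cap\Omega$ almost surely lies in a smooth hypersurface with normal $q_{ij}/|q_{ij}|$.

By Fubini's theorem, almost surely $\mathcal H$-a.e. point of $\partial\Omega$ lies in one of the open sets $W_j$. So, up to null sets, $\Sigma_{0j}=W_j\cap\partial\Omega$, and $\Sigma_{ij}\subset\Gamma_{ij}\cap\Omega$ for $i\ge1$. By (P),
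$$F(w)\le\sum_{1\le i<j}\int_{\Gamma_{ij}\cap\Omega}\psi_{ij}\Big(x,\frac{q_{ij}}{|q_{ij}|}\Big)d\mathcal H+\sum_{j\ge1}\int_{W_j\cap\partial\Omega}\psi_{0j}(x,\nu_\Omega)\,d\mathcal H .$$
By (18), the right side has expectation $\Phi_\varepsilon(u)$. Some realization therefore satisfies the claim. ∎

**Proof of Theorem 1.** Let $M\ge M_0:=C_0+1$ and suppose $\sup E^M_\varepsilon(u^\varepsilon)<\infty$. By (10),
$$E^M_\varepsilon\ge\Phi_\varepsilon+R_\varepsilon-\eta_\varepsilon(1+Q_\varepsilon).$$
By (P), $\Phi_\varepsilon\ge cQ_\varepsilon-C$. Hence $Q_\varepsilon(u^\varepsilon)$ and $R_\varepsilon(u^\varepsilon)$ are bounded. Lemma 12 with $\Lambda=\varepsilon^{-1/2}$, together with (11), gives $w^\varepsilon\in\mathcal A_{BV}$ with
$$F(w^\varepsilon)+\varepsilon^{-1/2}\sum_i\|w_i^\varepsilon-u_i^\varepsilon\|_1\le E^M_\varepsilon(u^\varepsilon)+o(1).$$

Again by (P), $F(w)\ge c\sum_i|Dw_i|(\mathbb T)-C$. So $w^\varepsilon$ is bounded in $BV$ and $w^\varepsilon-u^\varepsilon\to0$ in $L^1$. This proves compactness. If $u^\varepsilon\to u$, then $w^\varepsilon\to u$, and
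$$\overline F(u)\le\liminf F(w^\varepsilon)\le\liminf E^M_\varepsilon(u^\varepsilon).$$

For the upper bound, Lemma 5 applied to the kernels $K_{ij}+ML$ gives $\Gamma\text{-}\limsup E^M_\varepsilon\le F$. The Γ-limsup is lower semicontinuous, so it is at most $\overline F$. ∎

## 6. Proof of Theorem 2

We use three classical facts about the cosine transform $\mathcal Cf(\nu)=\int_{\mathbb S^{d-1}}|\theta\cdot\nu|f(\theta)\,d\theta$ (see [Sch, §3.5]):

- it is injective on even continuous functions;
- its range on them contains all even $C^{d+3}$ functions;
- it is an automorphism of the space of even $C^\infty$ functions.

By the closed graph theorem, $\mathcal C^{-1}:C^{d+3}\to C^0$ is bounded. Thus $f_{ij}(x,\cdot)=\mathcal C^{-1}\psi_{ij}(x,\cdot)$ is jointly continuous, and it is smooth if $\psi_{ij}$ is.

Choose $\phi\in C_c^\infty(0,1)$ with $\int\phi\,r^d\,dr=2$ and $\int\phi\,r^{d-2}\,dr=0$, and set
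$$K_{ij}(x,r\theta)=\phi(r)f_{ij}(x,\theta).$$
These kernels have tensions $\psi_{ij}$, and their integrals over every $\nu^\perp$ vanish. They satisfy (D) with $g(r)=e^{-r}$. Theorem 1, for the kernels $K_{ij}+ML$, proves the first assertion.

Replacing every kernel $K(x,z)$ by $s^{-d-1}K(x,z/s)$ turns $E_\varepsilon$ into $E_{s\varepsilon}$. It preserves the tensions and multiplies all mobilities by $s^2$. So it suffices to obtain the mobilities up to a common positive factor.

**(a)** All inverse mobilities equal $M\int_{\nu^\perp}L=\frac32M\int_{\nu^\perp}G$, which is a positive constant.

For concavity, let $y=u-u'$ with $u,u'\in\mathcal A$. Then $y_0=0$ and $\sum_iy_i=0$. The quadratic part of $\varepsilon E^M_\varepsilon$ in the direction $y$ is
$$\sum_{1\le i<j}\langle y_j,T_{ij}y_i\rangle-\frac M2\sum_{i\ge1}\langle y_i,L_\varepsilon*y_i\rangle,$$
where $T_{ij}f(x)=\int K_{ij}(x,z)f(x+\varepsilon z)\,dz$ and $L_\varepsilon=\varepsilon^{-d}L(\cdot/\varepsilon)$.

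Let $Z=(1-\varepsilon^2\Delta)^d$, with $\Delta$ the Laplacian. We have
$$\hat L(\xi)=2\hat G(\xi)-\hat G(2\xi)\ge\hat G(\xi)=c(1+|\xi|^2)^{-(d+1)/2}.$$
Hence $\langle y_i,L_\varepsilon*y_i\rangle\ge c\|Z^{-1}y_i\|_2^2$.

Integration by parts shows that $ZT_{ij}Z$ has the same form as $T_{ij}$. Its kernel is supported in $|z|\le1$ and bounded uniformly for $\varepsilon\le1$. It is therefore uniformly bounded on $L^2$, so
$$|\langle y_j,T_{ij}y_i\rangle|\le C\|Z^{-1}y_j\|_2\|Z^{-1}y_i\|_2 .$$
For large $M$ the quadratic part is nonpositive, which is concavity. A concave function lies below its linearization, so a thresholding step cannot increase it.

**(b)** For $1\le i<j$ let $G_{ij}=G_{ji}\ge0$ be even and supported in $B_1$, with $\int G_{ij}\le1$. Put $G_{ii}=G_{0j}=G_{j0}=0$. Add to $K_{ij}+ML$ the kernel
$$L_{ij}=2G_{ij}-2^{-d}G_{ij}(\cdot/2),$$
which has zero tension. For a partition, let $a,b,c$ be the phases at $x-\varepsilon z$, $x$, $x+\varepsilon z$. The added energy is
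$$\frac1{2\varepsilon}\iint\big(G_{ab}(z)+G_{bc}(z)-G_{ac}(z)\big)\,dz\,dx .$$

The integrand is nonnegative unless $a,b,c$ are distinct. For fixed $|z|\le1$, the points $x\in B_\varepsilon(x_0)$ where they are distinct have measure at most $3\varepsilon^d\tau(x_0)$. Integrate over $x_0$ and use Lemma 10. The added energy is then at least $-C_1R_\varepsilon(u)$, with $C_1$ independent of the $G_{ij}$. By weak-\* density this holds on all of $\mathcal A$.

Take $M=M_0+C_1$. The new energy dominates $E^{M_0}_\varepsilon$, which gives compactness and the lower bound. Lemma 5 gives the upper bound as before.

It remains to choose the $G_{ij}$. Define $m$ by $M\int_{\nu^\perp}L=m\,\mathcal H^{d-2}(\mathbb S^{d-2})$. Choose $\lambda$ so large that $\lambda a_{ij}\ge m$ for all $i,j$, and set
$$G_{ij}(r\theta)=\tfrac23(d-1)\,t^{1-d}\,1_{\{r<t\}}\big(\lambda a_{ij}(\theta)-m\big).$$
Then $\int G_{ij}=O(t)$, so these functions are allowed for small $t$. Finally,
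$$\int_{\nu^\perp}(K_{ij}+ML+L_{ij})\,d\mathcal H=\lambda/\mu_{ij}(\nu).\qquad∎$$

## 7. Two free phases

**Proof of Corollary 3.** Extend $\gamma_{SV},\gamma_{SP}$ continuously to $\mathbb T$, and take $\psi_{01}=\gamma_{SV}|\xi|$ and $\psi_{02}=\gamma_{SP}|\xi|$. By Theorem 2 it suffices to check that $F$ is lower semicontinuous.

By (2), up to an additive constant,
$$F=\int_{\Sigma_{12}}\psi_{12}\,d\mathcal H+\int_{\Sigma_{02}}\lambda\,\psi_{12}\,d\mathcal H$$
for some measurable $\lambda:\partial\Omega\to[-1,1]$. Approximating $\lambda$ in $L^1(\partial\Omega)$ approximates $F$ uniformly on $\mathcal A_{BV}$. So we may assume $\lambda\in C(\mathbb T;[-1,1])$. Then, up to another constant,
$$F=\int_{\partial^*\{u_1=1\}}\frac{1-\lambda}2\,\psi_{12}\,d\mathcal H+\int_{\partial^*\{u_2=1\}}\frac{1+\lambda}2\,\psi_{12}\,d\mathcal H .$$
Sublevel sets of $F$ are bounded in $BV$. Both integrands are continuous, nonnegative and convex in $\xi$, so Reshetnyak's lower semicontinuity theorem [AFP, Theorem 2.38] applies. ∎

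**Proof of Theorem 4.** Put $\gamma(\nu)=\frac12\int K|z\cdot\nu|\,dz$.

*Sufficiency.* Lemma 5 gives the upper bound. For the lower bound, let $u^\varepsilon\to u$ with bounded energies. The substrate terms are bounded because $\Omega$ has finite perimeter, and $\min\gamma_{12}>0$. Hence
$$\iint K(z)\,u_i^\varepsilon(x)\big(1-u_i^\varepsilon(x+\varepsilon z)\big)\le C\varepsilon\qquad(i=1,2).$$
In the limit, $u_i(1-u_i)=0$. Also
$$u_i^\varepsilon(x)\big(1-u_i^\varepsilon(x+\varepsilon z)\big)\ge(\delta_{\varepsilon z}u_i^\varepsilon)_-(x),$$
and the right side has integral $\frac12\|\delta_{\varepsilon z}u_i^\varepsilon\|_1$. By Fatou's lemma, $z\cdot Du_i$ is a finite measure for all $z$ in a set of positive measure. Such a set contains a basis, so $u\in\mathcal A_{BV}$.

Let $\lambda$ be the truncation of $\gamma_{02}-\gamma_{01}$ to $[-\gamma_{12},\gamma_{12}]$. Define the continuous functions
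$$\alpha_1=\tfrac12(\gamma_{12}-\lambda)\ge0,\qquad\alpha_2=\tfrac12(\gamma_{12}+\lambda)\ge0,\qquad\alpha_0=\min_{i=1,2}(\gamma_{0i}-\alpha_i).$$
Then $\gamma_{12}=\alpha_1+\alpha_2$. Moreover $\gamma_{0i}\ge\alpha_0+\alpha_i$, with equality on $\partial\Omega$. Using the substitution that led to (4), we get
$$E_\varepsilon(u^\varepsilon)\ge\frac1\varepsilon\iint K\alpha_0\,1_\Omega(x)1_S(x+\varepsilon z)+\sum_{i=1}^2\iint K\min\{\alpha_i(x),\alpha_i(x+\varepsilon z)\}\frac{(\delta_{\varepsilon z}u_i^\varepsilon)_-}\varepsilon .$$

By Lemma 5, the first term tends to $\int_{\partial\Omega}\alpha_0\gamma(\nu)\,d\mathcal H$. In the second term fix $z$. The weights converge uniformly to $\alpha_i$, and $\varepsilon^{-1}\delta_{\varepsilon z}u_i^\varepsilon\to z\cdot Du_i$ as distributions. Test with smooth functions $0\le\phi\le(\alpha_i-t)_+$ and let $t\downarrow0$. This shows that the lower limit of the $x$-integral is at least $\int\alpha_i\,d(z\cdot Du_i)_-$. Fatou's lemma now gives
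$$\liminf E_\varepsilon(u^\varepsilon)\ge\int_{\partial\Omega}\alpha_0\gamma(\nu)\,d\mathcal H+\sum_{i=1}^2\int_{\partial^*\{u_i=1\}}\alpha_i\gamma(\nu)\,d\mathcal H=F(u).$$

*Necessity.* Suppose, say, that $\gamma_{01}>\gamma_{02}+\gamma_{12}$ near a point of $\partial\Omega$. Take $u_1=1_\Omega$. In a chart where $\Omega=\{x_d>h(x')\}$, insert phase $2$ in the film $\{|x'|<s,\ h<x_d<h+t\}$, with $s$ small and fixed. As $t\to0$ these partitions converge to $u$, and their energies converge to
$$F(u)-\int_{\{|x'|<s,\ x_d=h\}}(\gamma_{01}-\gamma_{02}-\gamma_{12})\,\gamma(\nu)\,d\mathcal H<F(u).$$
So $F$ is not lower semicontinuous and cannot be a Γ-limit. ∎
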